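\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newcommand\cF{\mathcal F}
\newcommand\cU{\mathcal U}
\newcommand\cN{\mathcal N}
\newcommand\cD{\mathcal D}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\bN{\mathbf N}
\newcommand\one{\mathbf 1}
\newcommand\fh{\mathfrak h}
\newcommand\fn{\mathfrak n}
\newcommand\so{\mathfrak{so}}
\newcommand\CH{\mathrm{CH}}
\newcommand\NL{\mathrm{NL}}
\newcommand\DR{\mathrm{DR}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\id{\mathrm{id}}

\begin{document}

\title[Special kappa classes in the Chow ring]{Special kappa classes in the Chow ring of moduli spaces of hyperk\"ahler manifolds}
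\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized tautological conjecture of Bergeron and Li modulo rational equivalence, for manifolds of K3$^{[n]}$-type of every dimension and polarization. First, we prove that the special $\kappa$-classes are Noether--Lefschetz classes in the Chow ring of every lattice-polarized moduli space whose members are birational to Hilbert schemes. Second, on the full moduli space, every normalized special tautological class becomes a Noether--Lefschetz class after one multiplication by the Hodge class. This factor can be removed if the Looijenga--Lunts--Verbitsky algebra acts on the Chow motive of the generic fiber.
\end{abstract}
\maketitle

\section{Introduction}

A moduli space of polarized hyperk\"ahler manifolds carries two natural kinds of cycles. The $\kappa$-classes are fiber integrals on the universal family, and the Noether--Lefschetz classes record where the Picard number jumps. The first kind is expected to be expressible through the second. In cohomology this can be approached by automorphic forms, which do not see rational equivalence. In this paper we develop a method that works in the Chow ring and in all dimensions.

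\subsection{The tautological conjecture}
Let $\cF_h$ be a connected component of the moduli stack of $h$-polarized hyperk\"ahler manifolds of K3$^{[n]}$-type, $n\ge2$. It has dimension $20$. For a Picard lattice $\Sigma\ni h$, let $\cF_{\Sigma,h}\to\cF_h$ be a component of the stack of $h$-ample $\Sigma$-polarized manifolds, with universal family $\pi:\cU\to\cF_{\Sigma,h}$. Let $\lambda=c_1(\pi_*\Omega^2_\pi)$ be the Hodge class. We write $\NL^*\subseteq\CH^*$ for the subring generated by the Noether--Lefschetz loci and by $\lambda$. The last generator is redundant by \cite[\S4.1]{BL}.

The \emph{special $\kappa$-classes} are
\[
\pi_*(L_1\cdots L_k)\in\CH^{k-2n}(\cF_{\Sigma,h}),
\]
where the $L_i\in\CH^1(\cU)$ lift elements of $\Sigma_\QQ$. Their pushforwards, for all $\Sigma$, generate a ring $\DR^*(\cF_h)$. Allowing also Chern classes of $T_\pi$ in the integrand gives the tautological ring $\mathrm R^*(\cF_h)$. Bergeron and Li \cite{BL} conjecture that the inclusions
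\[
\NL^*(\cF_h)\subseteq\DR^*(\cF_h)\subseteq \mathrm R^*(\cF_h)
\]
are equalities. For K3 surfaces this is the conjecture of Marian, Oprea and Pandharipande \cite{MOP}. Pandharipande and Yin \cite{PY} proved it, for canonically chosen $L_i$, by Gromov--Witten theory. In higher dimension the results of \cite{BL} are cohomological. They concern the first inclusion for all $n$, and the second for $n\le2$.

As in \cite{PY}, we fix the lifts. We call $L$ \emph{normalized} if $\pi_*(L\cdot c_{2n}(T_\pi))=0$. Every element of $\Sigma_\QQ$ has a unique normalized lift, and these lifts define a subring $\DR^*_0(\cF_h)\subseteq\DR^*(\cF_h)$. By \cite{BLMM} the choice of lifts only matters on loci of dimension at most two, so the two rings agree in codimension at most $18$.

\begin{Theorem}\label{T1}
For every $n\ge2$ and every polarization $h$,
\[
\lambda\cdot\DR_0^*(\cF_h)\subseteq\NL^*(\cF_h)\qquad\text{in }\CH^*(\cF_h).
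\]
\end{Theorem}

We call $\cF_{\Sigma,h}$ a \emph{Hilbert locus} if its members are birational to Hilbert schemes of points on K3 surfaces. Every $\cF_h$ contains infinitely many Hilbert loci of codimension one. On these no factor $\lambda$ is needed.

\begin{Theorem}\label{T2}
Let $\cF_{\Sigma,h}$ be a Hilbert locus and let $L_1,\dots,L_k$ be normalized. Then
\begin{equation}\label{kappa}
\pi_*(L_1\cdots L_k)\qquad\text{and}\qquad\pi_*\big(L_1\cdots L_k\cdot c_{2n}(T_\pi)\big)
\end{equation}
lie in $\NL^*(\cF_{\Sigma,h})$. If $\dim\cF_{\Sigma,h}\ge3$, the $L_i$ need not be normalized.
\end{Theorem}

The universal family over a Hilbert locus is in general not a relative Hilbert scheme. It differs from one by flops, both on the generic fiber and over deeper Noether--Lefschetz loci, and flops change the $\kappa$-classes. Thus Theorem \ref{T2} is not a formal consequence of the K3 case. Our proof requires no description of the flops.

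\subsection{Reduction to the generic fiber}
Both theorems come from a criterion involving a single variety. An \emph{LLV splitting} (Definition \ref{LLV}) is a lift to the Chow motive of part of the Lie algebra action of Looijenga--Lunts \cite{LL} and Verbitsky \cite{Ve}.

\begin{Theorem}\label{T3}
If the generic fiber over some level cover of $\cF_h$ has an LLV splitting, then $\DR^*_0(\cF_h)=\NL^*(\cF_h)$.
\end{Theorem}

We do not prove the full conjecture. On $\cF_h$ our unconditional result carries the factor $\lambda$, and we do not treat the Chern classes $c_2,\dots,c_{2n-1}$ or higher powers of $c_{2n}$.

The starting point is the one used by Voisin in \cite{Vo}: a relation on the generic fiber spreads out, with an error supported over a divisor of the base. One has no control of this error in general. We show that the only errors that matter are those which behave like divisors with coefficients in a local system. This follows from a rigidity statement based on Kostant's theorem \cite{Ko}. We then show that complete contractions of such errors are Noether--Lefschetz cycles modulo rational equivalence. There is an analogy with the work of Kawazumi and Morita \cite{KM}, who obtain the cohomological $\kappa$-classes of curves by contracting one class with coefficients.

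\subsection{Organization of the paper}
Section 2 collects the facts on moduli spaces that we need. Section 3 treats the contractions just mentioned, and Section 4 proves the rigidity statement. In Section 5 we construct LLV splittings on Hilbert loci. The three theorems are proved in Section 6.

\subsection{Notation and conventions}
Chow groups and motives have rational coefficients. Motives are contravariant, $\one$ is the unit motive and $\one(-1)$ is the Lefschetz motive. References to sections of \cite{BL} follow the arXiv version of March 2017.

\section{Cycle classes on moduli of hyperk\"ahler manifolds}

\subsection{Level covers}\label{level}
Let $\Lambda=\Lambda_{K3}\oplus\ZZ\delta_0$, with $\delta_0^2=2-2n$, be the Beauville--Bogomolov lattice. We use the markings obtained by parallel transport from a Hilbert scheme on which $2\delta_0$ is the exceptional divisor. Put $T=\Sigma^\perp$, of signature $(2,b)$, and let $D$ be its period domain.

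A \emph{level cover} of $\cF_{\Sigma,h}$ is a connected finite \'etale cover $B$ given by a full level structure of sufficiently divisible level \cite[\S3]{BL}. It is a smooth quasi-projective variety of dimension $b$ carrying a smooth projective family $\pi:\cU\to B$. It is Zariski open in $\Gamma\backslash D$ for a torsion-free congruence subgroup $\Gamma\subset\SO(T)$. We use the following facts.
\begin{enumerate}[(A)]
\item If $b\ge3$, then $\CH^1(B)$ is spanned by Noether--Lefschetz divisors \cite{BLMM}.
\item The monodromy action of $\Gamma$ on the total cohomology of a fiber, and the Hodge structure on this cohomology, are induced by one algebraic representation of $\SO(T)$; see \cite[\S4.6]{Ma08} and \cite{LL}.
\end{enumerate}

\begin{lemma}\label{generic}
Let $b\ge3$, and let $Z\subset B$ be a prime divisor which is not a Noether--Lefschetz divisor. At a very general point of $Z$, every Hodge tensor on the cohomology of the fiber is invariant under the monodromy of $B$.
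\end{lemma}

\begin{proof}
At such a point $T$ is the transcendental lattice. By Zarhin \cite{Za} its endomorphism algebra is a totally real or CM field, and its Hodge group is $\SO(T)$ if this field is $\QQ$. The periods with a larger field lie in countably many subdomains of dimension at most $b/2<b-1$. So the Hodge group is $\SO(T)$, and (B) applies.
\end{proof}

\subsection{Noether--Lefschetz cycles}\label{NLsec}
A Noether--Lefschetz divisor is the image of $x^\perp\subset D$ for some $x\in T$ with $x^2<0$. It is smooth once the level $\ell$ exceeds $2|x^2|$. Indeed, if $x^\perp$ meets $(\gamma x)^\perp$ for $\gamma\in\Gamma$, then $|(x,\gamma x)|\le|x^2|$ and $(x,\gamma x)\equiv x^2$ modulo $\ell$, so $\gamma x=x$.

Noether--Lefschetz loci are locally linear sections of $D$. They therefore meet cleanly, along Noether--Lefschetz loci, and a locus of codimension $r$ has normal bundle of total Chern class $(1-\lambda)^r$. By the excess intersection formula, a connected component $C$ of an intersection contributes
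\begin{equation}\label{excess}
(-\lambda)^e[C]
\end{equation}
to the product, where $e$ is the excess dimension; compare \cite[\S5]{BL}. It follows that the rings $\NL^*$ are preserved by pullback and pushforward along the maps $\cF_{\Sigma',h}\to\cF_{\Sigma,h}$. The same holds for level covers, so membership in $\NL^*$ can be tested on any level cover.

\subsection{Hilbert loci}
Put $N=2n-2$. A \emph{Hilbert class} is a vector $\delta\in\Lambda$ with $\delta^2=-N$ and $\delta\equiv\pm\delta_0$ modulo $N\Lambda$. By Eichler's criterion and Markman's description of the monodromy group, these vectors form the monodromy orbit of $\delta_0$. By the Torelli theorem, a projective manifold of K3$^{[n]}$-type is birational to some $S^{[n]}$ exactly when its Picard lattice contains a Hilbert class; see \cite[Theorem 1.3 and \S9]{Ma11}. Thus $\cF_{\Sigma,h}$ is a Hilbert locus exactly when $\Sigma$ contains one.

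\begin{proposition}\label{hodge}
The class $\lambda\in\CH^1(\cF_h)$ is a linear combination of Hilbert loci of codimension one.
\end{proposition}

\begin{proof}
Let $T=h^\perp$. For $\mu\in T^\vee/T$ and $m>0$, let $Z(m,\mu)$ be the Heegner divisor defined by the vectors of $\mu+T$ of square $-2m$. We use the following theorem of Bruinier \cite[Theorem 1.1]{Br}. Suppose given infinitely many pairs $(m,\mu)$ with $Z(m,\mu)\ne0$, such that $\mathrm{ord}_p(m)$ is bounded above for the primes $p$ dividing $2|T^\vee/T|$. Then some Borcherds product of non-zero weight has its divisor supported on these $Z(m,\mu)$.

Let $\delta$ be a Hilbert class and let $x$ be its projection to $T_\QQ$. Then $x/N\in T^\vee$. Let $\mu(\delta)$ be its class, and put
\[
m(\delta)=-\frac{x^2}{2N^2}=\frac1{2N^2}\Big(N+\frac{(\delta,h)^2}{h^2}\Big)>0 .
\]
If $y\in T$ and $(x/N+y)^2=(x/N)^2$, then $\delta+Ny$ is again a Hilbert class. So every component of $Z(m(\delta),\mu(\delta))$ which meets $\cF_h$ is a Hilbert locus.

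Choose an isotropic $u\in\Lambda_{K3}$ with $(u,h)\neq0$, and put $\delta_k=\delta_0+kN'u$ for a positive multiple $N'$ of $N$. These are Hilbert classes and $m(\delta_k)\to\infty$. If $N'$ is divisible enough, then $\mathrm{ord}_p\,m(\delta_k)=\mathrm{ord}_p\,m(\delta_0)$ for the finitely many primes above. Bruinier's theorem gives the required relation on a level cover, and we push it forward.
\end{proof}

\section{Relative motives and divisors with coefficients}

\subsection{Graded motives}
Let $\cU\to B$ be a level cover of dimension $b$. We work in the rigid tensor category of relative Chow motives over $B$ \cite{DM}, and only with objects obtained from $\fh(\cU/B)$ by sums, tensor products, duals, Tate twists and direct summands. Recall that $\Hom(\one,\one(k))=\CH^k(B)$.

A \emph{graded motive} is a motive with a finite decomposition $A=\bigoplus_{w\in2\ZZ}A_w$ such that the fiberwise cohomology of $A_w$ is concentrated in degree $w$. We call $w$ the weight; thus $\one(k)$ has weight $-2k$. Morphisms are not required to respect the grading. A component $A_w\to A'_{w'}$ is said to have \emph{order} $(w-w')/2$. Orders add under composition and tensor product, and an element of $\CH^k(B)$ has order $k$.

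Let $\cN$ be the tensor ideal of morphisms which vanish over the generic point of $B$, and let $\cN^m$ be spanned by the composites of $m$ such morphisms. The next lemma is a form of Rost's nilpotence argument; compare \cite{VZ}.

\begin{lemma}\label{nil}
A morphism in $\cN$ vanishes over every scheme-theoretic point of $B$. Moreover $\cN^{b+1}=0$.
\end{lemma}

\begin{proof}
The local rings of $B$ are regular, so the first assertion follows by repeated specialization \cite[\S20.3]{Fu}. Let $f\in\cN$, and let $g$ be a relative correspondence supported over a closed subset $Z\subseteq B$. As $f$ is a class on a smooth variety, $f\circ g$ is defined as a class supported over $Z$, compatibly with restriction to open subsets of $Z$. It vanishes over the generic points of $Z$, so it is supported over a closed subset of smaller dimension. We conclude by induction.
\end{proof}

Every morphism over the generic point extends to $B$, by taking closures. By the lemma, a decomposition of the motive of the generic fiber lifts to a decomposition of $\fh(\cU/B)$.

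\subsection{Divisorial morphisms}

\begin{definition}
A morphism $A\to A'$ of graded motives is \emph{divisorial} if it is a sum of composites
\[
A\xrightarrow{\ \id\otimes x_1\otimes\cdots\otimes x_m\ }A\otimes N_1\otimes\cdots\otimes N_m\xrightarrow{\ y\ }A',\qquad m\ge0,
\]
where each $N_i$ has weight $-2$, each $x_i:\one\to N_i$ lies in $\cN$, and all components of $y$ have order $\le0$.
\end{definition}

Morphisms of order $\le0$ are divisorial. By duality, so are the morphisms of order one which lie in $\cN$. Divisorial morphisms are closed under sums, composition, tensor product and passage to components. By Lemma \ref{nil} they are also preserved by base change.

\begin{proposition}\label{contract}
If $b\ge3$, every divisorial morphism $\gamma:\one\to\one(k)$ lies in $\NL^k(B)$.
\end{proposition}

\begin{proof}
We may assume that $\gamma=y\circ(x_1\otimes\cdots\otimes x_m)$, with $m\ge1$. Since $y$ has order $k-m$, we have $k\le m$. By the localization sequence, the $x_i$ are represented by cycles supported over a divisor $Z=\bigcup Z_a$ of $B$. After raising the level, we may assume that those components $Z_a$ which are Noether--Lefschetz divisors are smooth.

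\smallskip\noindent\emph{Step 1: a formula on a resolution.}
Let $\beta:B'\to B$ be a projective log resolution which is an isomorphism outside $Z$. Write $\beta^{-1}(Z)=\bigcup D_j$, a divisor with simple normal crossings, and let $\iota_j:D_j\to B'$ be the inclusions. Then
\[
\beta^*x_i=\sum_j\iota_{j*}x_{ij},\qquad x_{ij}:\one\to N_i(-1)|_{D_j}.
\]
Let $\bN_i$ be the variation of Hodge structure of weight zero defined by $N_i(-1)$. The fiberwise class of $x_{ij}$ is a flat Hodge section $\xi_{ij}$ of $\beta^*\bN_i$ over $D_j$.

For a connected component $C$ of $D_{j_1}\cap\dots\cap D_{j_m}$, with repetitions allowed, let $(D_{j_1}\cdots D_{j_m})_C$ be its contribution to the intersection product. It is the pushforward of the top Chern class of the excess bundle on $C$. The families involved are smooth over $B'$, so their excess bundles are pulled back from $C$. The projection formula therefore shows that $\beta^*\gamma$ is the sum of the pushforwards of these top Chern classes multiplied by
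\[
y\circ(x_{1j_1}\otimes\cdots\otimes x_{mj_m})|_C\in\CH^{k-m}(C).
\]
If $k<m$ this group is zero, so $\gamma=0$. If $k=m$ it is $\QQ$, and the number can be computed in the cohomology of one fiber. Thus
\begin{equation}\label{snc}
\beta^*\gamma=\sum_{j_1,\dots,j_m}\sum_C y(\xi_{1j_1},\dots,\xi_{mj_m})|_C\,(D_{j_1}\cdots D_{j_m})_C\quad\text{in }\CH^m(B').
\end{equation}
Only the cohomology classes of the unknown cycles $x_{ij}$ appear in this formula.

\smallskip\noindent\emph{Step 2: the exceptional coefficients.}
Let $D_j$ be the strict transform of $Z_a$. Then $\xi_{ij}$ is the pullback of a flat section $\eta_{ia}$ of $\bN_i$ over $Z_a$. For a Noether--Lefschetz divisor this holds because $Z_a$ is smooth. For the other components it holds by Lemma \ref{generic}, and $\eta_{ia}$ then extends to a flat section over all of $B$. Write $\beta^*Z_a=\sum_jm_{aj}D_j$. We claim that, for all $i$ and $j$,
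\begin{equation}\label{pull}
\xi_{ij}=\sum_am_{aj}\,\beta^*\eta_{ia}.
\end{equation}

Fix $i$, and let $\zeta_j$ be the difference of the two sides. It vanishes unless $D_j$ is exceptional. Since $N_i$ has cohomology in a single degree, the Leray spectral sequence places the cycle class of $x_i$ in $H^2(B,\bN_i)$. Its pullback to $B'$ is $\sum_j\iota_{j*}\xi_{ij}$.

Let $U\subset B$ be a small ball, and let $t$ be a linear form on the constant system $\bN_i|_U$. As $H^2(U,\QQ)=0$, the exceptional $\QQ$-divisor $E=\sum_jt(\zeta_j)D_j$ on $\beta^{-1}(U)$ has zero cohomology class. Here $t(\zeta_j)$ is a locally constant function on $D_j\cap\beta^{-1}(U)$. Since $H^1(\beta^{-1}(U),\mathcal O)=0$, a multiple of $E$ is the divisor of a meromorphic function. On $U$ this function has no zero or pole in codimension one, so it is a unit. Hence $E=0$, which proves \eqref{pull}.

\smallskip\noindent\emph{Step 3: return to $B$.}
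Substitute \eqref{pull} in \eqref{snc} and push forward. The projection formula with supports gives
\[
\gamma=\sum_{a_1,\dots,a_m}\sum_C y(\eta_{1a_1},\dots,\eta_{ma_m})|_C\,(Z_{a_1}\cdots Z_{a_m})_C ,
\]
where $C$ now runs over the connected components of $\bigcap_iZ_{a_i}$. Fix $a_1,\dots,a_m$, and let $I$ be the set of $i$ for which $Z_{a_i}$ is a Noether--Lefschetz divisor. The sections $\eta_{ia_i}$ with $i\notin I$ are global. So $y(\eta_{1a_1},\dots,\eta_{ma_m})$ is a locally constant function on $\bigcap_{i\in I}Z_{a_i}$, and the inner sum is a linear combination of classes
\[
\Big(\prod_{i\in I}Z_{a_i}\Big)_{C'}\cdot\prod_{i\notin I}[Z_{a_i}],
\]
with $C'$ a connected component of $\bigcap_{i\in I}Z_{a_i}$. The first factor lies in $\NL^*(B)$ by \eqref{excess}, and the second by (A).
\end{proof}

\section{A rigidity result for the Lefschetz action}

\subsection{LLV splittings}
Let $V_0$ be a motive of weight two over a field, with a non-degenerate symmetric form $V_0\otimes V_0\to\one(-2)$. Give $\widetilde V_0=\one\oplus V_0\oplus\one(-2)$ the Mukai form, for which the two outer summands are isotropic and pair to $-1$. Its skew endomorphisms form a Lie algebra object
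\[
\so(\widetilde V_0)=V_0^\vee\oplus\big(\so(V_0)\oplus\one\big)\oplus V_0,
\]
with pieces of weights $-2,0,2$. The summand $\one$ is generated by the \emph{grading element}, which acts on $\widetilde V_0$ with eigenvalues $-2,0,2$.

\begin{definition}\label{LLV}
Let $X$ be a variety of K3$^{[n]}$-type over a field $K\supseteq\CC$. An \emph{LLV splitting} of $X$ is a Chow--K\"unneth decomposition $\fh(X)=M=M_0\oplus M_2\oplus\dots\oplus M_{4n}$ over $K$ with the following properties, where $V=M_2$.
\begin{enumerate}[(i)]
\item The cup product maps $V\otimes M_w$ to $M_{w+2}$.
\item Over $\overline K$ there are a direct summand $V_0\subseteq V$ of rank at least three, a non-degenerate symmetric form on it, and a graded action of $\so(\widetilde V_0)$ on $M$. The weight two part $V_0$ acts by cup product, and the grading element acts on $M_w$ by $w-2n$.
\end{enumerate}
\end{definition}

Put $W=M^\vee\otimes M$ and $C^p=\bigwedge^pV^\vee\otimes W$. The commutator on $W$ makes $C^\bullet$ a graded Lie algebra object. The cup product $V\otimes M\to M$ is a morphism $e:\one\to C^1$. The multiplication operators commute, so $[e,e]=0$ and $d=[e,-]$ is a differential. By (i), $d$ preserves weights.

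\begin{proposition}\label{rigid}
Suppose that $X$ has an LLV splitting. For every $j\ge2$ there are morphisms $s:C^1_{-2j}\to C^0_{-2j}$ and $s':C^2_{-2j}\to C^1_{-2j}$ over $K$ such that
\begin{equation}\label{homotopy}
ds+s'd=\id\qquad\text{on }C^1_{-2j}.
\end{equation}
\end{proposition}

The equation is linear in $(s,s')$, so by Galois averaging we may assume that $K=\overline K$. We do not assume that $M$ is finite-dimensional in the sense of Kimura, so we cannot check \eqref{homotopy} in cohomology. Instead we adjoin three generic vectors to $V_0$, in the manner of Deligne \cite{De}, and integrate them out afterwards.

\subsection{Adjoining three vectors}
Let $P=V_0(1)$. It is self-dual, of rank $r\ge3$. Define a tensor category with the same objects as before, and with
\[
\Hom'(A,A')=\bigoplus_{m\ge0,\ k\in\ZZ}\Hom\big(A,A'\otimes\mathrm{Sym}^m(P^{\oplus3})(k)\big).
\]
Composition uses the product of the symmetric algebra. In this category Tate twists are trivial, and the coevaluation of $P$ gives three vectors $\alpha_1,\alpha_2,\alpha_3\in\Hom'(\one,P)$. Their scalar products make the category linear over the polynomial ring $\QQ[g]$ in the entries of a symmetric $3\times3$ matrix. Extend scalars from $\QQ[g]$ to an algebraic closure $\Omega$ of $\QQ(g)$, and let $\cD$ be the idempotent completion of the result.

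\begin{lemma}\label{wick}
If \eqref{homotopy} has a solution in $\cD$, it has a solution in Chow motives.
\end{lemma}

\begin{proof}
Applying a $\QQ(g)$-linear retraction $\Omega\to\QQ(g)$ gives a solution over $\QQ(g)$. Clearing denominators, we get $ds+s'd=F\cdot\id$ in $\Hom'$ for some non-zero $F\in\QQ[g]$. Multiplying by $F$, we may replace $F$ by $F^2$.

Summing over all pairings of the factors (Wick's rule) defines morphisms $\mathrm{Sym}^m(P^{\oplus3})\to\one$. Together with the projection to $k=0$, they give linear maps $\mathbb E:\Hom'(A,A')\to\Hom(A,A')$ which commute with composition by ordinary morphisms. Hence
\[
d\,\mathbb E(s)+\mathbb E(s')\,d=\mathbb E(F^2)\cdot\id .
\]
The number $\mathbb E(F^2)$ is a sum over pairings in which each closed loop contributes the rank $r$. It therefore equals the expectation of $F^2$ on the Gram matrix of three independent standard Gaussian vectors in $\mathbb R^r$. For $r\ge3$ these Gram matrices fill an open set, so $\mathbb E(F^2)>0$.
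\end{proof}

\subsection{Proof of Proposition \ref{rigid}}
We work in $\cD$, where the Gram matrix of the $\alpha_i$ is invertible. They span a non-degenerate summand $\fn\cong\one^{\oplus3}$ of $V_0$, and we write $V=\fn\oplus V'$. By (ii), the ordinary Lie algebra $\mathfrak g=\so_5(\Omega)$ acts on $M$ and on $W$. Its weight two part is $\fn$, and its grading element acts on $W_w$ by $w$.

The elements of weight $\pm2$ act nilpotently. So do their conjugates under the group generated by their exponentials, and these conjugates span $\mathfrak g$. By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra acts through a finite-dimensional quotient, which is semisimple by Weyl's theorem. Hence $W=\bigoplus_EE\otimes W^E$, a finite sum over irreducible finite-dimensional $\mathfrak g$-modules $E$, with trivial action on the objects $W^E$.

Let $E$ have highest weight $(p,q)$, where $p\ge q\ge0$ and the grading element is twice the first coordinate. By Kostant's theorem \cite[Theorem 5.14]{Ko}, $H^0(\fn,E)$ and $H^1(\fn,E)$ are the irreducible modules of the Levi subalgebra with highest weights $(p,q)$ and $(q-1,p+1)$. So the invariants of $\fn$ lie in $E_{2p}$, and the first cohomology is represented by cochains with values in $E_{2q}$. Neither weight is negative. Writing $d_\fn$ for the differential of $\fn$, we obtain for every $w<0$:
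\begin{enumerate}[(a)]
\item $d_\fn:W_w\to\fn^\vee\otimes W_{w+2}$ has a left inverse;
\item on $\fn^\vee\otimes W_w$ one has $\id=d_\fn t+t'd_\fn$ for some morphisms $t,t'$.
\end{enumerate}

Take $w=2-2j<0$, so that $C^1_{-2j}=V^\vee\otimes W_w$. We describe morphisms by their effect on a generalized element $\varphi$ of this object. Put $s\varphi=t(\varphi|_\fn)$ and $\chi=\varphi-ds\varphi$. By (b), $\chi|_\fn=t'\big((d\varphi)|_{\wedge^2\fn}\big)$ is a linear function of $d\varphi$. Since $d\chi=d\varphi$, for $\alpha$ in $\fn$ and $v$ in $V'$ we have
\[
\alpha\cdot\chi(v)=(d\varphi)(\alpha,v)+v\cdot\chi(\alpha).
\]
By (a), $\chi|_{V'}$ is a linear function of $d\varphi$ as well. Thus $\id-ds=s'd$ for some morphism $s'$ of $\cD$, and Lemma \ref{wick} finishes the proof.\qed

\section{LLV splittings on Hilbert loci}

\subsection{Hilbert schemes}
Oberdieck \cite{Ob} lifted the N\'eron--Severi part of the LLV algebra to the Chow motive of $S^{[n]}$. We also need transcendental directions, because the N\'eron--Severi group may have rank two.

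\begin{lemma}\label{hilb}
For a complex projective K3 surface $S$, the variety $S^{[n]}$ has an LLV splitting with $V_0=\fh^2(S)$.
\end{lemma}

\begin{proof}
Use the Beauville--Voisin class to write $\fh(S)=\one\oplus V_0\oplus\one(-2)=\widetilde V_0$. The decomposition of the small diagonal in \cite{BV} says that the cup product respects this grading. So multiplication by $V_0$ on $\fh(S)$ is the action of the weight two part of $\so(\widetilde V_0)$.

By de Cataldo and Migliorini \cite{dCM},
\[
\fh(S^{[n]})=\bigoplus_{\nu=(\nu_1,\dots,\nu_l)\vdash n}\big(\fh(S)^{\otimes l}\big)^{\mathrm{Aut}(\nu)}(l-n).
\]
The induced Chow--K\"unneth decomposition is multiplicative, and all divisor classes lie in its weight two part \cite[Theorem 1.4]{NOY}. This gives (i). The weight two part is $V_0\oplus\one(-1)$. The second summand is the exceptional class, and $V_0$ is embedded by pulling back $\sum_i\mathrm{pr}_i^*$ from the symmetric product $S^{(n)}$.

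The correspondences of \cite{dCM} are supported on the fiber products over $S^{(n)}$, where $S^l$ maps to $S^{(n)}$ by $(x_i)\mapsto\sum\nu_ix_i$. By the projection formula, $V_0$ acts on the summand $\nu$ by $\sum_i\nu_ie^{(i)}$, where $e^{(i)}$ is multiplication on the $i$-th factor. Let $\so(\widetilde V_0)$ act on that factor through the automorphism which multiplies the pieces of weights $-2,0,2$ by $\nu_i^{-1},1,\nu_i$. The tensor product of these actions commutes with $\mathrm{Aut}(\nu)$ and satisfies (ii).
\end{proof}

\subsection{Descent}
Proposition \ref{contract} uses (A), which can fail on a ramified cover of $B$. We therefore need the splitting over the function field itself.

\begin{proposition}\label{descent}
Let $B$ be a level cover of a Hilbert locus of positive dimension, and let $K=\CC(B)$. Then the generic fiber $X$ has an LLV splitting over $K$.
\end{proposition}

\begin{proof}
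Identify $\overline K$ with $\CC$ as an abstract field. Then $\overline X=X_{\overline K}$ is birational to some $S^{[n]}$, and the Galois group of $K$ acts trivially on $\mathrm{NS}(\overline X)=\Sigma$. By Rie{\ss} \cite{Ri}, the motives $\fh(S^{[n]})$ and $M=\fh(\overline X)$ are isomorphic as algebra objects. The isomorphism is a limit of graphs of isomorphisms. Over a dense open subset of $\overline X$ it is therefore the graph of a birational map $\phi:\overline X\dashrightarrow S^{[n]}$; see \cite[proof of Theorem 4.3]{Hu}. Lemma \ref{hilb} gives an LLV splitting of $\overline X$. Let $\iota:\fh^2(S)\to V\subset M$ be the resulting embedding, and let $\theta$ be the grading operator. Fix an ample class $H$ on $S$.

\smallskip\noindent\emph{Step 1: the submotive $V$ is Galois stable.}
Let $\sigma$ be in the Galois group. The birational map
\[
\phi^\sigma\phi^{-1}:S^{[n]}\dashrightarrow(S^\sigma)^{[n]}
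\]
matches the exceptional classes, and matches $H$ with $H^\sigma$. By the Torelli theorem it acts on $H^2$ as $\tau^{[n]}$ does, for some isomorphism $\tau:S\to S^\sigma$. A birational self-map of $S^{[n]}$ acting trivially on $H^2$ is the identity \cite[Proposition 10]{Be}, so $\phi^\sigma\phi^{-1}=\tau^{[n]}$.

It follows that $\iota^\sigma\tau_*-\iota$ is represented by a codimension two cycle on $S\times\overline X$ supported on $S\times Y$, for a divisor $Y\subset\overline X$. This cycle is the pushforward of a divisor class on $S\times\widetilde Y$, with $\widetilde Y$ a resolution of $Y$. As $S$ is regular, on each component this class is a sum of pullbacks from the two factors. Classes from $\widetilde Y$ act as zero on $\fh^2(S)$. Classes from $S$ give morphisms that factor through divisor classes of $\overline X$, hence through $V$. So $\iota^\sigma$ factors through $V$. The remaining summand of $V$ is a divisor class, and we conclude that $V^\sigma=V$.

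\smallskip\noindent\emph{Step 2: averaging the grading.}
By Step 1, multiplication by $V$ raises the eigenvalues of both $\theta$ and $\theta^\sigma$ by two. So $u_\sigma=\theta^\sigma-\theta$ commutes with multiplication by $V$.

Let $e_H$ be multiplication by the Galois invariant class $\iota(H)$. By (ii) it belongs to an $\mathfrak{sl}_2$-triple $(e_H,\theta,f)$ in the algebra $\bigoplus_k\Hom(M,M(k))$. Under the adjoint action this algebra is a sum of finite-dimensional $\mathfrak{sl}_2$-modules. The element $u_\sigma=[e_H,f^\sigma-f]$ lies in both the kernel and the image of $\mathrm{ad}\,e_H$. Hence it has only positive weights for $\mathrm{ad}\,\theta$.

The average of the finitely many conjugates of $\theta$ is thus $\theta+u$, where $u$ has positive weights and commutes with multiplication by $V$. Define $g=\sum_{k\ge0}g_k$, with $g_k$ of weight $k$, by $g_0=1$ and $kg_k=-(ug)_k$. Then $g$ is invertible, commutes with multiplication by $V$, and satisfies $\theta+u=g\theta g^{-1}$. It acts trivially on cohomology, so it fixes the unit in $\CH^0(\overline X)$. It therefore restricts to the identity on $V$. Transporting the splitting by $g$ gives an LLV splitting with Galois invariant grading operator. Its projectors are polynomials in this operator, so they are defined over $K$.
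\end{proof}

\section{The universal family}

\subsection{A normal form for the cup product}
Let $\cU\to B$ be a level cover whose generic fiber has an LLV splitting. Lift the decomposition to a grading of $M=\fh(\cU/B)$, and define $V=M_2$, $W$, $C^\bullet$ and $e:\one\to C^1$ as before, now over $B$. We still have $[e,e]=0$, but $e$ need not be homogeneous. Write $e=\sum_je_j$, where $e_j:\one\to C^1_{-2j}$ has order $j$. By (i), $e_j\in\cN$ for $j\ne0$.

\begin{proposition}\label{normal}
There is an automorphism $g$ of $M$ such that $geg^{-1}$ is divisorial.
\end{proposition}

\begin{proof}
Put $d=[e_0,-]$. Extend the morphisms $s,s'$ of Proposition \ref{rigid} to $B$, and let them be zero in weights greater than $-4$. They have order zero, and $ds+s'd\equiv\id$ modulo $\cN$ on $C^1_{-2j}$ for $j\ge2$.

We show by induction on $m\ge1$ that $e$ is conjugate to $a+r$, where $a$ is divisorial, $a\equiv e_0$ modulo $\cN$, and $r\in\cN^m$. For $m=1$ take $a=e_0$.

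Suppose that this holds for $m$. The components of $r$ of order at most one are divisorial, so we move them into $a$. Now $r$ has only components of order at least two. From $[a+r,a+r]=0$ we get
\[
dr\equiv-\tfrac12[a,a]\pmod{\cN^{m+1}}.
\]
Put $u=sr$, an endomorphism of $M$ lying in $\cN^m$. Then
\[
r\equiv du+s'dr\equiv du-\tfrac12s'[a,a]\pmod{\cN^{m+1}},
\]
and hence
\[
(1+u)(a+r)(1+u)^{-1}\equiv a+r-du\equiv a-\tfrac12s'[a,a]\pmod{\cN^{m+1}}.
\]
The right side is divisorial and congruent to $e_0$ modulo $\cN$. This completes the induction. For $m=b+1$ we have $r=0$ by Lemma \ref{nil}.
\end{proof}

\begin{proposition}\label{main}
Let $B$ be as above, and let $B_1\to B$ be a level cover of a Noether--Lefschetz locus of dimension at least three; we allow $B_1=B$. For any divisor classes $L_1,\dots,L_k$ on the family over $B_1$, the classes \eqref{kappa} lie in $\NL^*(B_1)$.
\end{proposition}

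\begin{proof}
Pull back the grading of $M$ and the divisorial morphism $e'=geg^{-1}$ to $B_1$. Let $L$ be a divisor class, and let $L'$ be its component in $V$. Then $L-L'$ is cohomologically trivial on the fibers, which are simply connected. So it is pulled back from $\CH^1(B_1)=\NL^1(B_1)$. By the projection formula, we may assume that each $L_i$ is a morphism $\one(-1)\to V$. This morphism has order zero, and $e(L_i)$ is multiplication by $L_i$. We have
\[
\pi_*(L_1\cdots L_k)=(\pi_*\circ g^{-1})\circ e'(L_1)\circ\cdots\circ e'(L_k)\circ(g\circ\pi^*).
\]
The weights of $M$ lie between $0$ and $4n$. So all components of $g\circ\pi^*:\one\to M$ and of $\pi_*\circ g^{-1}:M\to\one(-2n)$ have order $\le0$, and the composite is divisorial.

The self-intersection formula for the relative diagonal gives
\[
\pi_*\big(L_1\cdots L_k\cdot c_{2n}(T_\pi)\big)=\mathrm{Tr}\big(e(L_1)\cdots e(L_k)\big)=\mathrm{Tr}\big(e'(L_1)\cdots e'(L_k)\big).
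\]
This is divisorial too, since evaluation and coevaluation have order zero. Both classes lie in $\NL^*(B_1)$ by Proposition \ref{contract}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
In dimension at least three, combine Propositions \ref{descent} and \ref{main}. In general, normalized lifts are linear and commute with base change. The classes \eqref{kappa} are symmetric and multilinear, so it suffices to treat the case where all the $L_i$ lift one vector $\alpha\in\Sigma$. Let $\delta\in\Sigma$ be a Hilbert class, and let $\Sigma'$ be the saturation of $\langle h,\delta,\alpha\rangle$. Our classes are pulled back from the Hilbert locus $\cF_{\Sigma',h}$, which has dimension at least $18$. They lie in $\NL^*$ there, and pullback preserves $\NL^*$ by \S\ref{NLsec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $j:\cF_{\Sigma_0,h}\to\cF_h$ be a Hilbert locus. Consider a generator $i_*\kappa$ of $\DR^*_0(\cF_h)$, where $i:\cF_{\Sigma,h}\to\cF_h$. The components of the fiber product of $i$ and $j$ are again Hilbert loci, and $\kappa$ restricts on each of them to a normalized special $\kappa$-class. By Theorem \ref{T2} and the excess formula \eqref{excess}, $j^*i_*\kappa$ lies in $\NL^*(\cF_{\Sigma_0,h})$. As $j^*$ is a ring homomorphism,
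\[
j^*\DR_0^*(\cF_h)\subseteq\NL^*(\cF_{\Sigma_0,h}).
\]
By Proposition \ref{hodge} we can write $\lambda=\sum_\nu a_\nu\,j_{\nu*}(1)$ for Hilbert loci $j_\nu$. For $x\in\DR_0^*(\cF_h)$ this gives
\[
\lambda\cdot x=\sum_\nu a_\nu\,j_{\nu*}j_\nu^*x\in\NL^*(\cF_h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
As in the proof of Theorem \ref{T2}, every normalized special $\kappa$-class on $\cF_{\Sigma,h}$ is a combination of classes pulled back from loci $\cF_{\Sigma',h}$ with $\Sigma'$ of rank at most two. These have dimension at least $19$. Apply Proposition \ref{main} with $B$ the given level cover of $\cF_h$ and $B_1$ a level cover of $\cF_{\Sigma',h}$, and then use \S\ref{NLsec}.
\end{proof}

\subsection{Further remarks}
Theorem \ref{T3} links the tautological conjecture with the generalized Franchetta conjecture. Suppose that generically defined cycles on all powers of the universal family over $\cF_h$ inject into the cohomology of a fiber, as in \cite{FLV}. The K\"unneth projectors and the cohomological LLV action are monodromy invariant. They are algebraic by the Lefschetz standard conjecture, proved for K3$^{[n]}$-type in \cite{CM}. They then lift uniquely to generically defined cycles, and the lifts satisfy the same relations. So the Franchetta property for all powers implies $\DR_0^*(\cF_h)=\NL^*(\cF_h)$.

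The other Chern classes need a further idea. Multiplication by $c_j(T_\pi)$ commutes with $e$, but this only controls its components of order greater than $j$. To treat $\mathrm R^*(\cF_h)$ by this method, one would have to show that the components of orders $2,\dots,j$ are divisorial as well.

\end{document}
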